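# Sublogarithmic Approximation for Kullback–Leibler Clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

In Kullback–Leibler (KL) clustering we are given $n$ probability distributions and must choose $k$ centers that minimize the total divergence from each distribution to its best center. To our knowledge, the best polynomial-time approximation ratio for general inputs has been $O(\log n)$ since 2008, and the strongest negative result is APX-hardness. This leaves open whether the logarithmic ratio can be beaten and whether a constant ratio is possible. We answer both questions. We give a randomized polynomial-time $O(\sqrt{\log n})$-approximation that uses at most $k$ centers and makes no assumption on the distributions. We also prove that every constant ratio is NP-hard. The algorithm adapts the successive sampling technique of Mettu and Plaxton. Since a sampled distribution is useless as a KL center, we draw symbols from it and use the resulting Bayesian prediction of the next symbol instead.

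## 1 Introduction

Words, documents and channel outputs are often represented as probability distributions, and it is natural to cluster them so as to lose as little information as possible [8, 14, 17]. The information lost is the average KL divergence from a distribution to the mean of its cluster. This objective resembles $k$-means, but KL divergence is asymmetric, can be infinite, and satisfies no approximate triangle inequality. As a result, few of the guarantees known for metric clustering carry over.

For metric $k$-median, Mettu and Plaxton [13] introduced *successive sampling*: sample from the points that remain, set aside those that the sample serves well, and continue with the rest. The method works because a typical member of a cluster is a good center for the whole cluster. Under KL divergence this fails completely, since two members of a tight cluster may have different supports.

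We change what a sample contributes. Having picked a remaining point, we draw symbols from it and then predict the next symbol, using the remaining points as a prior. For a cluster of radius $\nu$, there is a trade-off in the number $J$ of symbols. The prediction error is about $\nu+(\ln n)/J$, and the prediction serves about an $e^{-O(J\nu)}$ fraction of the cluster. Combining enough predictions into one center therefore loses a factor of $O(J\nu)$. The two losses balance at $J\nu=\sqrt{\ln n}$.

### 1.1 Comparison to Hellinger Clustering

The previous algorithm [4] clusters the points by squared Hellinger distance. That approach loses a logarithmic factor even if the Hellinger problem is solved exactly. For example, let $k=2$ and $\varepsilon=2/\sqrt N$. Take $N$ copies each of $(\frac12+\varepsilon,\frac12-\varepsilon,0)$ and $(\frac12-\varepsilon,\frac12+\varepsilon,0)$, and one copy of $(0,0,1)$. Merging the two large groups has Hellinger cost about 8 and KL cost about 16. Attaching the lone point to one group has Hellinger cost at most 2, but KL cost at least $\ln N$. A better algorithm must therefore take into account the size of a cluster as well as its location.

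### 1.2 Our Results

**Theorem 1** *There is a randomized polynomial-time algorithm for KL clustering that, with high probability, returns at most $k$ centers whose cost is $O(\sqrt{\log n})$ times optimal.*

Both $k$ and the alphabet are part of the input, and the distributions may have zero entries.

**Theorem 2** *For every constant $\gamma$, it is NP-hard to approximate KL clustering within a factor of $\gamma$.*

Sections 2 and 3 treat a version of the problem in which each center has a price. Section 4 converts solutions for two prices into one with at most $k$ centers, which proves Theorem 1. Section 5 proves Theorem 2.

### 1.3 Problem Definitions

The input is an integer $k$ and a multiset $U$ of $n$ rational distributions, called *points*, on a finite alphabet. For distributions $x$ and $c$, let
$$D(x\|c)=\sum_y x_y\ln\frac{x_y}{c_y},\qquad h(x,c)=\sum_y(\sqrt{x_y}-\sqrt{c_y})^2 .$$
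For a set $Z$ of distributions, $cost(Z)=\sum_{x\in U}\min_{c\in Z}D(x\|c)$. We write $OPT$ for the minimum cost over $|Z|\le k$.

We use three standard facts. The function $d=\sqrt h$ is a metric, so $h(a,c)\le 2h(a,b)+2h(b,c)$. The function $h$ is convex and satisfies $h\le D$. The mean $\mu(A)$ of a set $A$ minimizes $\sum_{x\in A}D(x\|c)$ over $c$.

We write $a\lesssim b$ if $a$ is at most an absolute constant times $b$. Inequalities between distributions are coordinatewise. For a quantity $r_x$ attached to points, $r(A)=\sum_{x\in A}r_x$. Throughout,
$$\alpha=\sqrt{\ln n},\qquad \beta=e^{\alpha}.$$
We assume that $n$ exceeds a suitable constant, since smaller instances can be solved by enumeration. Thus $\beta$ exceeds every fixed polynomial in $\alpha$ that arises. Running times count arithmetic operations, evaluations of elementary functions, and draws of uniform random reals.

We need a crude estimate of $OPT$, and may assume that $U$ has more than $k$ distinct points. Farthest-first traversal [10] finds a number $L>0$ and $k+1$ points with pairwise $h\ge 2L$, such that every point has $h\le 2L$ to one of the first $k$. Two of these $k+1$ points share an optimal center, so $L\le OPT$. Conversely, group the points around the first $k$, and give the group $A$ around $z$ the center $(z+\mu(A))/2$. Lemma 3.2(a) below, with $g=x$, gives $OPT\lesssim Ln\ln n$.

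### 1.4 Previous Work

The closest earlier work is the $O(\log n)$-approximation of Chaudhuri and McGregor [4]. Lloyd-type heuristics [2, 8] have no approximation guarantee. Ackermann, Blömer and Sohler [1] obtain a $(1+\varepsilon)$-approximation in time exponential in $k$ when all probabilities are bounded away from zero.

Cicalese, Laber and Murtinho [6] give an $O(\log^2k)$-approximation for the related entropy objective. That objective adds the entropies of the points to the KL cost, so their guarantee does not transfer. APX-hardness is proved in [5, 6].

Besides successive sampling [13], we borrow the following tools.

- The prediction bound in Lemma 3.1 is the standard redundancy argument for Bayes mixtures; see Yang and Barron [18]. Conditioning on a random number of observations also appears in correlation rounding [15].
- The bidding process of Section 2.1 and the use of two prices follow Jain and Vazirani [11]. Scaled distances in bids are used for $k$-means by Charikar *et al.* [3].
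- Lemma 3.2(a) is a variant of the comparison between KL and Hellinger distance used in [4].

## 2 Successive Sampling with Predictors

Fix a price $\lambda$ with $L/n\le\lambda\le 2n^2L$. We first select *hosts*, which give the approximate location and size of each cluster. Successive sampling then divides the points among the hosts.

For a point $x$ and a distribution $z$, define
$$z^x=\Big(1-\frac1n\Big)z+\frac xn,\qquad \delta(x,z)=h(x,z)+\frac{D(x\|z^x)}{\alpha}.$$
Informally, $\alpha\,\delta(x,z)$ is what $x$ pays to join a cluster at $z$ with no help from similar points.

### 2.1 Hosts

A clock $t$ increases from 0. Initially every point is *active*, and we read $v_x$ as $\infty$ while $x$ is active. The following rules apply, with simultaneous events handled one at a time, until no point is active.

- An active point $x$ *freezes* at the first time $t$ at which some open host $z$ satisfies either $\delta(x,z)\le t$ or $h(x,z)\le t\le\beta^2t_z$. We then set $v_x=t$.
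- A point $x$ bids if it is not a *founder* and $v_x\ge t/\beta^2$. Its bid for each location $z\in U$ is $(\min\{t,v_x\}-9h(x,z))^+$.
- When the bids for $z$ total $\lambda$, a host opens at $z$ with $t_z=t$. The points with positive bids for $z$ become its founders. Those that are active freeze at once by the first rule.

The bids for a location never exceed $\lambda$. An active point bids $t$ for itself, so the process ends by time $\lambda$. At most $n$ hosts open, and the process can be simulated event by event in polynomial time.

Let $S$ be the set of hosts, and call $W_z=\lambda/t_z$ the *nominal size* of $z$. A point $x$ is *eligible* for $z$ if $t_z\le\beta^8v_x$. Let $\delta_x$ be the minimum of $\delta(x,z)$ over the hosts for which $x$ is eligible.

### 2.2 Algorithm

Given a nonempty $R\subseteq U$ and a threshold $\nu$, we *draw a predictor* as follows. Let $J=\lceil\alpha/\nu\rceil$. Choose a seed uniformly from $R$, choose $j$ uniformly from $\{0,\dots,J-1\}$, and draw independent symbols $Y=(Y_1,\dots,Y_j)$ from the seed. Return
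$$g_Y=\frac{\sum_{x\in R}x_{Y_1}\cdots x_{Y_j}\;x}{\sum_{x\in R}x_{Y_1}\cdots x_{Y_j}} .$$
Only the symbol counts matter. They can be sampled in time polynomial in $\log J$ and the alphabet size [7].

Let $R=U$. For $i=0,1,\dots$, until $R$ is empty, perform the following round with threshold $\nu_i=2^iL/n^2$.

- Remove from $R$ each $x$ with $\delta_x\le\nu_i$, and assign it as a *singleton* to a host attaining $\delta_x$.
- Repeat $n^3$ times, or until $R$ is empty: draw a predictor $g$ from $R$ with threshold $\nu_i$. For each host $z$ in turn, consider
$$\{x\in R:\ x\text{ is eligible for }z,\ \ h(x,z)\le9\nu_i,\ \ D(x\|g)\le8\alpha\nu_i\}.$$
If this set has at least $W_z/\beta^{14}$ points, remove it from $R$ and assign it to $z$ as a *piece*.

Finally, for each host $z$, put its singletons and pieces into *bins* in order of nonincreasing size, closing a bin as soon as it has more than $\beta^{10}W_z$ points. For each bin $A$ of $z$, output the center $(z+\mu(A))/2$.

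Let $\ell_x$ be the threshold of the round in which $x$ is removed. The first step ensures that $\ell_x\le\nu_0+2\delta_x$.

## 3 Analysis of Successive Sampling

This section proves the following guarantee, in which $K'$ is an absolute constant.

**Theorem 3** *With high probability, the output $Z$ satisfies*
$$\lambda(|Z|-k)\le K'\,OPT\qquad\text{and}\qquad cost(Z)\lesssim\alpha\big(K'\,OPT+\lambda(k-|Z|)\big).$$

*Proof:* Let $\Phi=K'\,OPT+\lambda(k-|S|)$. Lemmas 3.4 and 3.5 give $\Phi\ge0$ and $\ell(U)\lesssim\Phi$. Lemma 3.6 gives $cost(Z)\lesssim\alpha\Phi$ and $\lambda(|Z|-|S|)\le O(\Phi/\beta^2)\le\Phi/2$. Hence $K'\,OPT+\lambda(k-|Z|)\ge\Phi/2$, and both claims follow. ∎

The main task is to bound the thresholds $\ell_x$. Sampling removes every group of points that share a good center and are numerous relative to a nearby host. The few points left behind are harmless for one of two reasons. Either their optimal cluster bid much less than $\lambda$, and the unused price pays for them, or the cluster is large, and its other points pay for them.

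### 3.1 Predictors and Mixtures

**Lemma 3.1** *Let $X\subseteq R$ be nonempty, and suppose that some distribution $f$ has $D(x\|f)\le\nu$ for all $x\in X$. With probability at least $1/(2n)$, a predictor $g$ drawn with threshold $\nu$ has $D(x\|g)\le8\alpha\nu$ for at least $|X|/\beta^8$ points $x\in X$.*

*Proof:* The seed $x$ lies in $X$ with probability at least $1/n$. Condition on this event. Let $M_R$ and $M_X$ be the averages of the $J$-fold product distributions of the points of $R$ and of $X$. Then $M_R\ge M_X/n$, and $g_Y$ is the law of the next symbol under $M_R$ given $Y$. By the chain rule and the optimality of the mean,
$$J\cdot\mathbb E\,D(x\|g_Y)=\mathbb E\,D(x^{\otimes J}\|M_R)\le\ln n+\mathbb E\,D(x^{\otimes J}\|f^{\otimes J})\le\alpha^2+J\nu .$$
So $\mathbb E\,D(x\|g_Y)\le2\alpha\nu$. Say that $Y$ *covers* a point $x'$ if $D(x'\|g_Y)\le8\alpha\nu$. By Markov's inequality, $Y$ covers the seed with probability at least $3/4$.

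Let $E$ be the event that $Y$ covers the seed but covers fewer than $|X|/\beta^8$ points of $X$. If $x$ and $Y$ were independent with the same marginals, $E$ would have probability at most $\beta^{-8}$. The divergence of the joint law from this product law is
$$I(x;Y)=I(x;Y\mid j)\le\mathbb E\,D(x^{\otimes j}\|f^{\otimes j})\le(J-1)\nu\le\alpha .$$
The data processing inequality gives $\Pr[E]\cdot\ln\beta^8\le\alpha+\ln2$, so $\Pr[E]\le1/4$. Thus $Y$ covers at least $|X|/\beta^8$ points with conditional probability at least $1/2$. ∎

It follows that, with high probability, every round $i$ ends with the following property.

> (∗) Let $z$ be a host and $f$ a distribution. Fewer than $W_z/\beta^6$ remaining points $x$ are eligible for $z$ and have $h(x,z)\le9\nu_i$ and $D(x\|f)\le\nu_i$.

Indeed, while (∗) fails, each repetition removes at least one point with probability at least $1/(2n)$. There are at most $n$ removals, and once (∗) holds it continues to hold. So it fails after $n^3$ repetitions with probability $e^{-\Omega(n^2)}$.

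The next lemma takes the place of the triangle inequality.

**Lemma 3.2** *Let $x,c,f,g,z$ be distributions, let $0<\theta\le1$, and let $q\ge1$.*

*(a) If $c\ge\theta g$, then $D(x\|c)\lesssim D(x\|g)+h(x,c)\ln(e/\theta)$.*

*(b) If $c\ge\theta^qg$ and $c\ge z/2$, then $D(x\|c)\lesssim h(x,c)+D(x\|g)+q\big(D(x\|f)+h(f,z)/\theta\big)$.*

*Proof:* We have $D(x\|c)=\sum_y\varphi(x_y,c_y)$, where $\varphi(a,b)=a\ln(a/b)-a+b\ge0$. The following inequalities depend only on the ratio $a/b$ and are elementary:
$$\varphi(a,b)\lesssim(\sqrt a-\sqrt b)^2+a\ln^+\frac a{8b},\qquad a\ln^+\frac a{2b}\lesssim\varphi(a,b),\qquad a\lesssim(\sqrt a-\sqrt b)^2\ \text{ if }a>2b .$$
By the first, it suffices to bound $\sum_y\psi_y$, where $\psi_y=x_y\ln^+(x_y/8c_y)$.

For (a), $\psi_y$ vanishes unless $x_y>8c_y$, and in that case $\psi_y\le x_y\ln^+(x_y/2g_y)+x_y\ln(1/\theta)$. Now sum, using the second and third inequalities.

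For (b), if $f_y\le2z_y$, then $\psi_y\le x_y\ln^+(x_y/2f_y)$. On the other coordinates we use
$$\psi_y\le x_y\ln^+\frac{x_y}{2g_y}+q\,x_y\ln\frac1\theta,\qquad x_y\ln\frac1\theta\le x_y\ln^+\frac{x_y}{2f_y}+\frac{2f_y}\theta .$$
The last bound follows from $\ln u\le u$ with $u=2f_y/(\theta x_y)$. The sum of $f_y$ over these coordinates is $O(h(f,z))$. ∎

**Lemma 3.3** *There is an absolute constant $K\ge5$ such that for all $x$, $z$ and $f$,*
$$\delta(x,z)\le K\alpha\,h(x,z),\tag{1}$$
$$\delta(x,z)\le K\big(D(x\|f)+\beta\,h(f,z)\big).\tag{2}$$

*Proof:* Take $c=z^x$ and $g=x$, and note that $h(x,z^x)\le h(x,z)$. Lemma 3.2(a) with $\theta=1/n$ gives (1). For (2), use Lemma 3.2(b) with $\theta=1/\beta$ and $q=\alpha$, so that $\theta^q=1/n$, together with $h(x,z)\le2D(x\|f)+2h(f,z)$. ∎

### 3.2 Bounds on Freezing Times

If $x$ is a founder, let $z(x)$ be the host it founded and let $r_x=9h(x,z(x))$. Otherwise let $z(x)$ be the host that froze it and let $r_x=v_x$. The rules of Section 2.1 give
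$$v(U)=\lambda|S|+r(U),\tag{3}$$
$$h(x,z(x))\le r_x\le v_x\quad\text{and}\quad t_{z(x)}\le\beta^2v_x,\tag{4}$$
$$\delta(x,z(x))\le r_x\quad\text{or}\quad v_x\le\beta^2t_{z(x)}.\tag{5}$$
In particular $x$ is eligible for $z(x)$, so $\delta_x\le K\alpha r_x\le K\alpha\lambda$. Hence there are $O(\log n)=O(\alpha^2)$ rounds, and the algorithm runs in polynomial time.

Fix an optimal partition into $k$ clusters. For $x$ in a cluster with center $f$, let $o_x=D(x\|f)$. Call $x$ *deep* if $v_x>2Ko_x$. Call a cluster *slack* if the freezing times of its deep points sum to at most $\lambda/2$, and let $s$ be the number of slack clusters.

Every host $z$ satisfies $v_x\le\max\{t_z,\delta(x,z)\}$. By (2), every deep point $x$ of a cluster with center $f$ therefore satisfies
$$v_x\le\max\{t_z,\ 2K\beta\,h(f,z)\}\qquad\text{for every host }z.\tag{6}$$

**Lemma 3.4** *With $K'=2K+37$, we have $OPT+r(U)+\lambda s/2\le K'\,OPT+\lambda(k-|S|)$.*

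*Proof:* Consider a cluster $C$ with center $f$ and at least one deep point. Let $\tau$ be the largest freezing time of a deep point of $C$, attained by $x'$.

First, every deep $x\in C$ has $v_x\ge\tau/\beta^2$. The host $z$ that froze $x$ has $t_z\le v_x$ and $h(x,z)\le v_x$, so $h(f,z)\le4v_x$. Then (6) gives $\tau\le8K\beta v_x\le\beta^2v_x$.

Second, no deep $x\in C$ founds a host $z$ with $t_z<\tau$. Otherwise both $h(x,z)$ and $o_x$ are at most $t_z/9$. Then $h(f,z)\le t_z$, and (6) gives $\tau\le\beta^2t_z$. Moreover
$$d(x',z)\le\sqrt{o_{x'}}+\sqrt{o_x}+d(x,z)<\sqrt\tau .$$
So $x'$ freezes by time $\max\{t_z,h(x',z)\}<\tau$, a contradiction.

Thus all deep points of $C$ bid at all times before $\tau$. Let $z^*\in C$ minimize $o_{z^*}$, so that $h(x,z^*)\le4o_x$ for $x\in C$. The bids for $z^*$ never exceed $\lambda$. Letting $t$ increase to $\tau$, we find that the freezing times of the deep points of $C$ sum to at most $\lambda+36\,o(C)$.

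For a slack cluster this sum is at most $\lambda/2$. The points that are not deep contribute at most $2K\,OPT$ in total. Hence $v(U)\le\lambda k-\lambda s/2+(2K+36)OPT$, and (3) completes the proof. ∎

### 3.3 Bounds on Cost

**Lemma 3.5** *If (∗) holds after every round, then $\ell(U)\lesssim OPT+r(U)+\lambda s$.*

*Proof:* Let $i(x)$ be the least $i\ge0$ with $\nu_i\ge r_x+o_x$. Call $x$ *late* if $i(x)\ge1$, $\delta_x>K(r_x+o_x)$, and $x$ remains after round $i(x)$.

Recall that $\ell_x\le\nu_0+2\delta_x$ and $\delta_x\le K\alpha r_x$. A point that is not late therefore has $\ell_x\lesssim r_x+o_x+\alpha\nu_0$, and these points contribute $O(r(U)+OPT)$. A late point has $\ell_x\lesssim\alpha\nu_{i(x)}$.

Fix a cluster $C$ with center $f$ and a round $i$. Let $X$ be the set of late points $x\in C$ with $i(x)=i$, and suppose that it is nonempty. Choose $a\in X$ with the smallest freezing time, and let $z=z(a)$. By (4), every $x\in X$ is eligible for $z$ and satisfies
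$$d(x,z)\le d(x,f)+d(f,a)+d(a,z)\le3\sqrt{\nu_i}.$$
So (∗) gives $|X|<W_z/\beta^6$.

Since $K(r_a+o_a)<\delta_a\le K\alpha r_a$, we have $r_a+o_a\le\alpha r_a$, and hence $\nu_i\le2\alpha r_a$. It follows that
$$\ell(X)\lesssim\frac{\alpha^2\lambda\,r_a}{\beta^6\,t_z}.\tag{7}$$
Also $\delta(a,z)\ge\delta_a>r_a$, so (4) and (5) give $r_a\le v_a\le\beta^2t_z$.

If $C$ is slack, we use the resulting bound $\ell(X)\lesssim\alpha^2\lambda/\beta^4$.

Suppose that $C$ is not slack. We have $h(f,z)\le2(o_a+r_a)\le2\alpha\beta^2t_z$, so by (6) every deep point of $C$ freezes by time $\beta^4t_z$. Hence $C$ has more than $\lambda/(2\beta^4t_z)$ deep points, and one of them, say $b$, satisfies
$$r_b+o_b\le\frac{2\beta^4t_z}{\lambda}\big(r(C)+o(C)\big).$$
The point $a$ is eligible for $z(b)$, because $t_{z(b)}\le\beta^2v_b\le\beta^6t_z\le\beta^8v_a$. By (2),
$$K(r_a+o_a)<\delta(a,z(b))\le K\big(o_a+2\beta(o_b+r_b)\big).$$
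So $r_a\le2\beta(o_b+r_b)$, and (7) gives $\ell(X)\lesssim\alpha^2(r(C)+o(C))/\beta$.

Summing over the clusters and the $O(\alpha^2)$ rounds proves the lemma, since $\alpha^4\le\beta$. ∎

**Lemma 3.6** *The output satisfies $cost(Z)\lesssim\alpha\,\ell(U)$ and $\lambda(|Z|-|S|)\lesssim\ell(U)/\beta^2$.*

*Proof:* Consider a bin $A$ of a host $z$, with center $c$. Every $x\in A$ has $h(x,z)\le9\ell_x$. By convexity $|A|\,h(z,c)\le\sum_{x\in A}h(x,z)$, so $\sum_{x\in A}h(x,c)\lesssim\ell(A)$.

For a singleton $x$ we have $c\ge z^x/2$, so Lemma 3.2(a) gives $D(x\|c)\lesssim\alpha\ell_x+h(x,c)$.

For a piece $\Pi$, either $A=\Pi$ or $|A|\le2\beta^{10}W_z$. In both cases $c\ge\mu(\Pi)/(4\beta^{24})$. The mean $\mu(\Pi)$ serves $\Pi$ at least as cheaply as the predictor that defined it. Lemma 3.2(a) thus gives
$$\sum_{x\in\Pi}D(x\|c)\lesssim\alpha\,\ell(\Pi)+\alpha\sum_{x\in\Pi}h(x,c).$$
Summing these bounds proves the first claim.

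For the second, let $A_z$ be the set of points assigned to $z$. The host has more than one bin only if $|A_z|>\beta^{10}W_z$, and then it has at most $|A_z|/(\beta^{10}W_z)$ additional bins.

Let $\tau=t_z/\beta^8$. By eligibility, all points of $A_z$ are active before time $\tau$. The bids for the location $z$ never exceed $\lambda$, so at most $2\lambda/\tau=2\beta^8W_z$ of these points have $h(x,z)\le\tau/18$. If there is more than one bin, at least half of $A_z$ therefore has $\ell_x\ge\tau/162$. Hence
$$\frac{|A_z|}{\beta^{10}W_z}\le\frac{324\,\ell(A_z)}{\beta^2\lambda}.$$
Summing over the hosts completes the proof. ∎

## 4 At Most $k$ Centers

We now interpolate between a solution with too many centers and one with too few.

**Lemma 4.1** *Let $P$ and $Q$ be sets of centers of finite cost with $|P|>k\ge|Q|$, and let $u=(|P|-k)/(|P|-|Q|)$. In polynomial time we can find at most $k$ centers of cost $O(cost(P)+u\cdot cost(Q))$.*

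*Proof of Theorem 1:* Run the algorithm of Section 2 with $\lambda=2^iL/n$ for $i=0,1,\dots$, stopping at the first output $Q$ with $|Q|\le k$. By Theorem 3 this happens no later than the first $\lambda\ge n^2L>K'\,OPT$. If it happens at $i=0$, then $\lambda k\le OPT$ and $cost(Q)\lesssim\alpha\,OPT$.

Otherwise let $P$ be the preceding output, obtained at price $\lambda$. Theorem 3 gives
$$cost(P)\lesssim\alpha\,OPT,\qquad\lambda(|P|-k)\lesssim OPT,\qquad cost(Q)\lesssim\alpha\big(OPT+\lambda(k-|Q|)\big).$$
Since $u(k-|Q|)\le|P|-k$, we have $u\cdot cost(Q)\lesssim\alpha\,OPT$. Now apply Lemma 4.1. ∎

*Proof of Lemma 4.1:* Let $p(x)\in P$ and $q(x)\in Q$ be the best centers for $x$, and put
$$a_x=\sqrt{D(x\|p(x))}+\sqrt{D(x\|q(x))}\ \ge\ d(p(x),q(x)).$$
We will replace some centers of $P$ so that each affected point pays $O(a_x^2)$, and the affected points account for an $O(u)$ fraction of $\sum_xa_x^2\le2(cost(P)+cost(Q))$.

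**Nodes.** Initially all centers of $P$ are *live*. Increase a parameter $T$ from 0 and process the following events one at a time, giving priority to the first kind.

- If two live centers are within distance $40T$, they cease to be live and become the *members* of a *pair node*.
- Suppose that $T=a_x$ and $p(x)$ is live. If $q(x)$ is unclaimed, then $p(x)$ ceases to be live and becomes the sole member of a node that *claims* $q(x)$. If $q(x)$ is already claimed, we call $x$ *early* and say that it *needs* the claiming node.

At most one center stays live, and we never replace it. At most $|Q|$ nodes make claims, so the number $G$ of pair nodes satisfies $|P|-|Q|\le2G+1$.

Let $T_w$ be the time at which node $w$ forms. Let $c_w$ be the average of its two members, or of its member and the center it claims. Lemma 3.2(a) gives two bounds.

- If $p(x)\in w$ and $x$ is not early, then $T_w\le a_x$ and $c_w\ge p(x)/2$, so $D(x\|c_w)\lesssim a_x^2$.
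- If $x$ needs $w'$, then $T_{w'}\le a_x$ and $c_{w'}\ge q(x)/2$, so $D(x\|c_{w'})\lesssim a_x^2$.

In the second case the member of $w'$ is within $2a_x$ of $p(x)$. The pairing rule also ensures that
$$d(p,p')\ge40T_v\quad\text{whenever }p'\in v,\ p\in w,\text{ and }v\text{ forms before }w.\tag{8}$$

**A forest.** Insert the nodes in order of formation. Make $w$ the parent of the root of every existing tree that contains a node needed by some $x$ with $p(x)\in w$. We claim the following for each node $v$.

(i) Every member of a node in the subtree of $v$ is within $5T_v$ of a member of $v$. In particular, any two such members are within $50T_v$ of each other.

(ii) If $x$ needs a node in the subtree of $v$ and $p(x)$ belongs to a proper ancestor of $v$, then $35T_v\le2a_x$.

Statement (i) implies (ii), since (8) gives $40T_v\le2a_x+5T_v$. To prove (i) for $w$ by induction, consider a child $v$ that was attached because of a point $x$. Every member in the subtree of $v$ is within $2a_x+50T_v\le5a_x\le5T_w$ of $p(x)\in w$, as required.

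**Gates.** For each node $v$ we construct one center, its *gate*, that serves every point $x$ as in (ii) at cost $O(a_x^2)$. Fix a member $z$ of $v$. Each such $x$ has $d(q(x),z)\le51T_v$. If $T_v=0$, the gate is $z$.

Otherwise let $F$ be the set of centers $p(x)$ of these points, and write $d_p=d(p,z)$. By (8) and (ii),
$$40T_v\le d_{p(x)}\le a_x+51T_v\le4a_x .$$
If $p'\in F$ belongs to the node $w$, this gives $d_{p'}\le4T_w$, because early points of $p'$ have $a_x\le T_w$. Any $p\in F$ in a later node then has $d_p\ge40T_w-d_{p'}\ge9d_{p'}$. Since nodes have at most two members, the numbers $\theta_p=(T_v/d_p)^2$ sum to less than $1/2$. Define the gate as
$$c=\Big(1-\sum_{p\in F}\theta_p^2\Big)z+\sum_{p\in F}\theta_p^2\,p .$$
Then $c\ge z/2$, and $h(z,c)\le\sum_p\theta_p^2d_p^2\le T_v^2$. Lemma 3.2(b), with $g=p(x)$, $f=q(x)$, $\theta=\theta_{p(x)}$ and exponent 2, gives
$$D(x\|c)\lesssim a_x^2+T_v^2/\theta_{p(x)}=a_x^2+d_{p(x)}^2\lesssim a_x^2 .$$

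**Switching.** For a set $\mathcal B$ of nodes, its *boundary* consists of the nodes outside $\mathcal B$ whose parents are in $\mathcal B$. To *switch* $\mathcal B$, replace the members of each $w\in\mathcal B$ by $c_w$, and add the gate of each boundary node.

Every affected point then pays $O(a_x^2)$. The only case not yet covered is an early point that needs a node outside $\mathcal B$. The path down to that node passes through a boundary node, whose gate serves the point. The number of centers falls by at least the number of pair nodes in $\mathcal B$ minus the size of its boundary.

It remains to choose $\mathcal B$. Let $\sigma=|P|-k+8$, so that $9\le\sigma\le9(|P|-k)$. If $G<8\sigma$, then $u\ge1/144$ and we return $Q$.

Otherwise, repeatedly mark a lowest node whose remaining subtree has at least $\sigma$ pair nodes, and detach that subtree. At most $G/\sigma$ nodes are marked. Deleting them from the original forest leaves components with fewer than $\sigma$ pair nodes each, and at least $8G/9$ pair nodes in total. Group the components greedily into disjoint blocks with between $\sigma$ and $2\sigma$ pair nodes. This gives at least $G/(4\sigma)$ blocks.

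Every boundary node of a block is marked, and each marked node is in the boundary of at most one block. So at least $G/(8\sigma)$ blocks have at most 8 boundary nodes. Switching any one of them leaves at most $k$ centers. The cheapest of them affects at most an $8\sigma/G=O(u)$ fraction of $\sum_xa_x^2$. ∎

## 5 Hardness of Approximation

We reduce from set cover instances that are *$B$-bounded*, meaning that each set has between 1 and $B$ elements and each element lies in between 1 and $B$ sets.

For every $\gamma$ there is a $B$ for which this problem is NP-hard to approximate within $\gamma$. We recall the argument of Lund and Yannakakis [12]. For every $\varepsilon>0$, it is NP-hard to distinguish satisfiable projection games from games of value at most $\varepsilon$, on regular bipartite graphs whose degree and alphabets depend only on $\varepsilon$ [9, 16]. For each edge $uv$ with projection $\pi$, create an element for each set $T$ of labels of $v$. The set $(u,a)$ covers it if $\pi(a)\in T$, and the set $(v,b)$ covers it if $b\notin T$. A satisfying labeling gives a cover with one set per vertex. Any cover contains a consistent pair of labels on every edge, so a cover with $\gamma$ sets per vertex on average yields value at least $1/(32\gamma^2)$.

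Theorem 2 now follows from the next lemma, whose hidden constant does not depend on $B$.

**Lemma 5.1** *For each fixed $B$, a $B$-bounded instance with minimum cover size $\kappa$ can be transformed in polynomial time into a KL clustering instance with $B^2\kappa/8\le OPT\lesssim B^2\kappa$.*

*Proof:* Let the sets be $S_1,\dots,S_m$. There are at most $B\kappa$ elements, so $m\le B^2\kappa$. The alphabet has symbols $e,e'$ for each element $e$ and symbols $i_0,i_1,i_2$ for each set $S_i$. Let $z_i$ have mass $1/(2B)$ on each $e\in S_i$ and its remaining mass, at least $1/2$, on $i_0$.

Let $H=\lceil\exp(2B^2+1)\rceil$. Choose integers $L_1<L_2<L_3$, each sufficiently large in terms of $B$ and its predecessors, and put
$$w_j=2^{L_j},\qquad\eta_0=\frac1{L_1},\qquad\eta_1=\frac1{w_1L_2},\qquad\eta_2=\frac{B^2}{w_2L_3}.$$
Write $\mathbf 1_y$ for the point mass at $y$. Each element $e$ gives one point $x^e=(1-\eta_0)\mathbf 1_e+\eta_0\mathbf 1_{e'}$. Each set $S_i$ gives a *gadget* with three groups:

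- a *light* group of $w_1$ copies of $(1-\eta_1)z_i+\eta_1\mathbf 1_{i_1}$;
- a *middle* group of $w_2$ copies of $(1-\eta_2)z_i+\eta_2\mathbf 1_{i_2}$;
- a *heavy* group of $w_3$ copies of $z_i$.

Let $k=2m$. The idea is that each gadget needs two clusters. Paying about $B^2$ to merge its middle and heavy groups leaves a cluster small enough for the elements of $S_i$ to join cheaply.

**Upper bound.** If $c\ge(1-\varepsilon)z_i$, $\varepsilon\le1/2$, and $z_i$ has no mass on $y$, then
$$D\big((1-\eta)z_i+\eta\mathbf 1_y\,\big\|\,c\big)\le2\varepsilon+\eta\ln(1/c_y).$$
Fix a minimum cover. Each center below is obtained by placing the stated masses and distributing the rest according to $z_i$.

If $S_i$ is in the cover, one center has mass $1/w_3$ on $i_2$. It serves the heavy and middle groups at cost $O(B^2)$. The other center has mass $1/w_1$ on $i_1$ and on each $e'$ with $e\in S_i$. It serves the light group at cost $O(B)$, and each $x^e$ with $e\in S_i$ at cost at most $\ln(4B)+1$.

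If $S_i$ is not in the cover, one center is $z_i$. The other has mass $1/w_2$ on each of $i_1$ and $i_2$, and serves the light and middle groups at cost $O(1)$.

The total is $O(B^2\kappa+B\kappa\ln(4B)+m)=O(B^2\kappa)$.

**Lower bound.** Take an optimal partition in which identical points stay together and each center is the mean of its cluster. Suppose that a point has mass $\eta$ on a symbol where its center has mass at most $\eta/\rho$, with $\rho\ge1$. Since $\varphi\ge0$, the point pays at least $\eta(\ln\rho-1+1/\rho)$.

Call a gadget *broken* if one of its groups lies in a cluster where the gadget does not hold a strict majority, or if its light and heavy groups share a cluster. In the first case the gadget pays $\Omega(w_1)$ on the symbol $i_0$. In the second it pays at least $(\ln(w_3/w_1)-1)/L_2$ on $i_1$. Both amounts exceed $B^2H$, so the number $b$ of broken gadgets is at most $OPT/(B^2H)$.

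Call the clusters of the light and heavy groups of unbroken gadgets *regular*. They are all distinct, so at most $2b$ clusters are not regular.

Let $I$ be the set of unbroken gadgets whose light and middle groups are separated. For each gadget in $I$, the middle group either holds the majority in a cluster that is not regular, or joins its heavy group and pays at least $B^2/2$ on $i_2$. Hence $|I|\le2b+2\,OPT/B^2$.

Select the sets of the broken gadgets and of $I$, and consider an element $e$ that they do not cover.

- If the cluster of $x^e$ has at least $w_2$ points, then $x^e$ pays at least $\eta_0(\ln w_2-1)\ge B^2$ on $e'$.
- Otherwise the cluster contains no middle or heavy group. It also contains no light group of a set containing $e$, because such a group is with its middle group. So only $x^e$ has mass on $e$ in this cluster. If the cluster has at least $H$ points, then $x^e$ pays at least $(\ln H-1)/2\ge B^2$.
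- Clusters with fewer than $H$ points are not regular, so they contain at most $2bH$ points in total.

Covering each uncovered element by one more set gives
$$\kappa\le b+|I|+OPT/B^2+2bH\le3\,OPT/B^2+5bH\le8\,OPT/B^2 .\qquad∎$$

## 6 Concluding Remarks

We have shown that KL clustering has an $O(\sqrt{\log n})$-approximation and, unless P = NP, no constant-factor approximation. These results do not determine the best ratio, which lies somewhere between the two bounds.

The square root enters the algorithm in two places: the number of symbols drawn for a predictor, and the balance between inequalities (1) and (2). Improving the ratio by this method would require progress on both. We have not tried to optimize the running time.
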